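\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bw}{\mathbf{bw}}
\newcommand{\tw}{\mathbf{tw}}

\begin{document}

\title{Forbidding Kuratowski Graphs as Immersions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Giannopoulou, Kami\'nski, and Thilikos showed that edge sums of order at most 3 suffice to build every graph with no immersion of $K_5$ or $K_{3,3}$ out of planar sub-cubic graphs and graphs of branch-width at most 10. This note gives a short elementary proof of their theorem, with 8 in place of 10, for both weak and strong immersions. The proof reroutes a subdivided cube until one of its corners is a vertex of degree at least 4, and then crosses two paths at that corner.
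\end{abstract}

\section{Introduction}

By Kuratowski's theorem, the planar graphs are those that contain no subdivision of $K_5$ or $K_{3,3}$. In an immersion, the paths that represent edges need only be edge-disjoint. Two of them may therefore cross at a vertex of degree at least 4, and many planar graphs immerse a Kuratowski graph.

Like the minor relation, the immersion relation is a well-quasi-ordering~\cite{RS23}, and the graphs that exclude a fixed immersion have a rough structure theorem~\cite{Wollan}. For the Kuratowski graphs, Giannopoulou, Kami\'nski, and Thilikos~\cite{GKT} proved that a graph immersing neither of them decomposes, along edge cuts of size at most 3, into planar sub-cubic graphs and graphs of branch-width at most 10. Their proof takes a railed annulus from the cylinder theorem of Gu and Tamaki~\cite{GT}, develops a procedure for uncrossing edge-disjoint paths, and analyses how four uncrossed paths traverse the annulus.

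Later, DeVos and Malekian~\cite{DM} described exactly the graphs with no immersion of $K_{3,3}$ and deduced that 10 can be replaced by 3. Their argument uses the two paths theorem, a structure theorem for rooted immersions of $W_4$~\cite{DMW}, and a computer search. Dvo\v{r}\'ak and Hru\v{s}ka~\cite{DH} independently obtained essentially the same description by a somewhat simpler argument, which is also computer-assisted.

In this note we give a short proof of the theorem of~\cite{GKT}, with the bound 8. We do not recover the exact description or the bound 3. Once the small edge cuts have been removed, the proof depends on whether the graph contains a subdivided cube. If it does not, Euler's formula and Menger's theorem bound its width. If it does, and some vertex has degree at least 4, then we reroute the cube so that such a vertex becomes a corner, and a fourth path from this corner yields $K_{3,3}$. The argument needs no grid or cylinder theorem, no uncrossing of paths, and no computation.

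Several ingredients are known. Lemma~\ref{lem:sum} is the usual first reduction~\cite{GKT,BGLT,DH}. Lemma~\ref{lem:fan} is the augmenting path argument of Ford and Fulkerson~\cite{FF}, in the form of an edge version of a theorem of Perfect~\cite{Perfect}. Two disjoint cycles of length at least 4, which give the cube in Lemma~\ref{lem:width}, are also the starting point of Maharry and Robertson~\cite{MR}. Sending four edge-disjoint paths from a vertex of degree at least 4 is common to~\cite{GKT,DM,DH}, and Chudnovsky et al.~\cite{CDKS} obtain immersions by adding a fourth path at vertices of a wall. Our contribution is the observation that a single cube is enough, provided that it is allowed to move. All four lemmas are proved below.

\section{Definitions}

Graphs are finite and loopless, and parallel edges are allowed. A vertex is \emph{heavy} in $G$ if it is incident with at least four edges of $G$, and $G$ is \emph{sub-cubic} if it has no heavy vertex. If $T$ is a path or a tree, then $T[p,q]$ is its subpath from $p$ to $q$. The \emph{interior} of a path consists of its edges and its inner vertices. For minors, tree-width, Euler's formula, and the theorems of Kuratowski, Menger, and Whitney, see~\cite{Diestel}.

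\paragraph{Immersions.}
An \emph{immersion} of $H$ in $G$ maps the vertices of $H$ to distinct vertices of $G$, called \emph{terminals}, and the edges of $H$ to pairwise edge-disjoint paths between the corresponding terminals. It is \emph{strong} if no terminal is an inner vertex of one of the paths. We call $G$ \emph{Kuratowski-free} if it has no strong immersion of $K_5$ or $K_{3,3}$. A subdivision is a strong immersion, so Kuratowski-free graphs are planar.

\paragraph{Edge sums.}
Let $G_1,G_2$ be disjoint graphs and let $v_1\in V(G_1)$ and $v_2\in V(G_2)$ have the same degree $k\geq 0$. Pair the edges at $v_1$ with those at $v_2$, replace each pair $xv_1,v_2y$ by an edge $xy$, and delete $v_1$ and $v_2$. The result is a \emph{$k$-edge sum} of $G_1$ and $G_2$.

A \emph{small cut} of a connected graph $G$ is a partition $(X,Y)$ of $V(G)$ such that $G[X]$ and $G[Y]$ are connected, $|X|,|Y|\geq 2$, and at most three edges join $X$ to $Y$. (These are the internal 3-edge cuts of~\cite{GKT}.) Let $G/X$ be obtained by contracting $X$ to one vertex, keeping parallel edges and deleting loops. Then $G$ is a $k$-edge sum of $G/X$ and $G/Y$ with $k\leq 3$, and both of these graphs have fewer vertices than $G$.

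\begin{lemma}\label{lem:sum}
If $(X,Y)$ is a small cut of a connected Kuratowski-free graph $G$, then $G/X$ and $G/Y$ are Kuratowski-free.
\end{lemma}

\begin{proof}
Attach the edges of the cut, as pendant edges, to a spanning tree of $G[Y]$. The smallest subtree containing these edges is a path or a subdivided $K_{1,3}$, and its edges together with $G[X]$ form a subdivision of $G/Y$ in $G$. Hence a strong immersion in $G/Y$ gives one in $G$. The same holds for $G/X$.
\end{proof}

\paragraph{Tree-width and branch-width.}
We write $\tw(G)$ and $\bw(G)$ for these parameters. All that we need about branch-width is the inequality $\bw(G)\leq\tw(G)+1$, valid for every graph~\cite[(5.1)]{RS10}.

Suppose that $G=G[A_1]\cup G[A_2]$. The \emph{torsos} of $(A_1,A_2)$ are the graphs obtained from $G[A_1]$ and $G[A_2]$ by making $A_1\cap A_2$ a clique. In a tree decomposition every clique lies in a bag, so decompositions of the two torsos can be joined into one of $G$. Thus one of the torsos has tree-width at least $\tw(G)$.

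\paragraph{Cubes.}
The graph $Q=C_4\,\square\,K_2$ consists of a hexagon $axbycz$, a vertex $u$ adjacent to $a,b,c$, and a vertex $o$ adjacent to $x,y,z$. A \emph{cube in $G$} is a subgraph $H$ of $G$ that is a subdivision of $Q$. As $Q$ is cubic, there is a cube in $G$ if and only if $Q$ is a minor of $G$. The \emph{corners} of $H$ are its eight vertices of degree 3, which we name after the vertices of $Q$. Its \emph{branches} are the twelve paths that represent the edges of $Q$. For $p,q$ on a common branch, $H[p,q]$ is the part of that branch between them.

By Whitney's uniqueness theorem, the faces of a plane subdivision of $Q$ are bounded by its six subdivided 4-cycles, and those of a plane subdivision of $K_4$ by its four subdivided triangles.

\paragraph{Fans.}
Let $H$ be a subgraph of $G$ and let $v\in V(G)\setminus V(H)$. A \emph{$(v,H)$-fan} is a set of pairwise edge-disjoint paths that start at $v$ and meet $H$ exactly in their last vertices. These last vertices, listed with multiplicity, are the \emph{ends} of the fan.

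\section{Preliminary results on cubes and fans}

The first lemma finds a cube and the second one moves it.

\begin{lemma}\label{lem:width}
Every planar graph of tree-width at least 8 contains a cube.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample with as few vertices as possible. Then $G$ is connected, we may take it to be simple, and every minor of $G$ with fewer vertices has tree-width at most 7. Fix a plane embedding of $G$.

Suppose that a vertex $v$ has degree at most 2, or has degree 3 and lies in a triangle. Contracting a suitable edge at $v$ turns its neighborhood $N(v)$ into a clique. So one torso of $(V(G)\setminus\{v\},N(v)\cup\{v\})$ is a smaller minor of $G$, and the other has at most four vertices. This contradicts $\tw(G)\geq 8$, so there is no such vertex.

Next, $G$ has a cycle $C_1$ of length 4 or 5. Suppose not. As $G$ is simple and has minimum degree at least 3, every facial walk then has length 3 or at least 6, and no two triangular faces are consecutive around a vertex. Give weight $1/\ell$ to each angle of each face of length $\ell$. The angles at a vertex of degree $d$ weigh at most $3\cdot\frac16$ in total if $d=3$, and at most $\frac d2\cdot\frac13+\frac d2\cdot\frac16=\frac d4$ if $d\geq 4$. In both cases this is at most $\frac d2-1$. Hence $G$ has at most $|E(G)|-|V(G)|$ faces, contrary to Euler's formula.

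The graph $G\setminus V(C_1)$ has tree-width at least $8-5=3$. It therefore has a block with at least four vertices, and thus a cycle $C_2$ of length at least 4. Four vertex-disjoint $C_1$--$C_2$ paths would lie in the annulus between the two cycles, meet them in the same cyclic order, and form a cube with them. So, by Menger's theorem, a set $S$ with $|S|\leq 3$ separates $C_1$ from $C_2$, and there are $|S|$ vertex-disjoint $C_1$--$C_2$ paths, each containing one vertex of $S$.

Write $G=G[A_1]\cup G[A_2]$ with $A_1\cap A_2=S$ and $V(C_i)\subseteq A_i$. Within $G[A_i]$, contract the parts of these paths between $S$ and $C_i$. Now $C_i$ passes through all of $S$, and contracting edges of $C_i$ makes $S$ a clique. Thus the torso on $A_{3-i}$ is a minor of $G$. It has fewer vertices than $G$, since $|V(C_i)|>|S|$. Hence both torsos have tree-width at most 7, a contradiction.
\end{proof}

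\begin{lemma}\label{lem:move}
Let $H$ be a cube in a plane graph. Let $P$ be a path that meets $H$ exactly in its two distinct ends $p$ and $q$, neither of which is a corner. Then some cube $H^*\subseteq H\cup P$ contains $P$. If $p$ and $q$ lie on different branches of $H$, then $H^*$ can be chosen to have $p$ as a corner.
\end{lemma}

\begin{proof}
The path $P$ runs through a face of $H$. The boundary of this face has four corners, so one of its two arcs from $p$ to $q$, say $A$, contains at most two. If $A$ contains no corner, then $p$ and $q$ lie on the same branch, and we replace $A$ by $P$.

Otherwise, name the corners so that the face is $uaxb$, the vertex $p$ lies on $H[a,u]$, and $u$ is the first corner on $A$ (see Figure~\ref{fig:move}). If $q$ lies on $H[u,b]$, add $P$ and delete the interior of $H[u,q]$. This gives a cube in which $p$ takes the role of $u$. If $q$ lies on $H[b,x]$, add $P$ and delete the interior of $H[u,b]$. This gives a cube in which $p$ and $q$ take the roles of $u$ and $b$.
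\end{proof}

\begin{figure}[ht]
\centering
\newcommand{\cubeframe}{%
\draw (-1.6,1.6) rectangle (1.6,-1.6);
\draw (-.8,.8)--(-.8,-.8)--(.8,-.8)--(.8,.8);
\foreach \s in {-1,1}{\foreach \t in {-1,1}{
  \draw (.8*\s,.8*\t)--(1.6*\s,1.6*\t);
  \fill (.8*\s,.8*\t) circle (1.7pt);
  \fill (1.6*\s,1.6*\t) circle (1.7pt);}}
\node at (-.7,1.05) {$u$}; \node at (.7,1.08) {$b$};
\node at (-.7,-1.05) {$a$}; \node at (.7,-1.05) {$x$};
\node[left] at (-1.6,1.6) {$c$}; \node[right] at (1.6,1.6) {$y$};
\node[left] at (-1.6,-1.6) {$z$}; \node[right] at (1.6,-1.6) {$o$};
\fill (-.8,0) circle (1.7pt); \node[left] at (-.8,0) {$p$};}
\begin{tikzpicture}
\begin{scope}
\cubeframe
\draw[dotted,thick] (-.8,.8)--(0,.8); \draw (0,.8)--(.8,.8);
\draw[very thick] (-.8,0)--(0,.8);
\fill (0,.8) circle (1.7pt); \node[above] at (0,.8) {$q$};
\node at (-.15,.2) {$P$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\cubeframe
\draw[dotted,thick] (-.8,.8)--(.8,.8);
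\draw[very thick] (-.8,0)--(.8,0);
\fill (.8,0) circle (1.7pt); \node[right] at (.8,0) {$q$};
\node[below] at (0,0) {$P$};
\end{scope}
\end{tikzpicture}
\caption{Making $p$ a corner. The dotted part is deleted.}
\label{fig:move}
\end{figure}

The last lemma supplies the paths along which the cube is moved.

\begin{lemma}\label{lem:fan}
Let $G$ be a connected graph with no small cut, let $H$ be a connected subgraph with at least two vertices, and let $v\notin V(H)$ be heavy. If there is a $(v,H)$-fan with ends $s_1,\dots,s_k$, where $0\leq k\leq 3$, then there is one with ends $s_1,\dots,s_k,w$ for some $w\in V(H)$.
\end{lemma}

\begin{proof}
Direct the paths of the fan away from $v$. Call a path starting at $v$ \emph{admissible} if it uses edges of the fan only against their direction. Let $X$ be the set of vertices reached by admissible paths, so $v\in X$ and $G[X]$ is connected.

Suppose that $X$ is disjoint from $V(H)$. Every edge with exactly one end in $X$ belongs to the fan and is directed out of $X$. No path of the fan can then return to $X$, so there are just $k\leq 3$ such edges. As $v$ is heavy, $|X|\geq 2$. Let $Y$ be the vertex set of the component of $G\setminus X$ that contains $H$. Every other component has a neighbor in $X$, so $(V(G)\setminus Y,Y)$ is a small cut, a contradiction.

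Hence some admissible path $R$ meets $H$ exactly in its last vertex $w$. Direct $R$ away from $v$, and keep the edges that lie in $R$ or in the fan but not in both. They carry a flow of value $k+1$ from $v$ to $V(H)$, with one unit on each edge. This flow enters $V(H)$ at $s_1,\dots,s_k,w$ and never leaves it. Decomposing it into paths and discarding cycles gives the required fan.
\end{proof}

\section{A decomposition theorem}

A graph with no immersion of $K_5$ or $K_{3,3}$ has no strong one either, so the following statement contains the theorem of~\cite{GKT}.

\begin{theorem}\label{thm:main}
Every graph with no strong immersion of $K_5$ or $K_{3,3}$ can be built by repeated $i$-edge sums, with $i\leq 3$, from planar graphs each of which is sub-cubic or has branch-width at most 8.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample with as few vertices as possible. Then $G$ is connected, since a disjoint union can be formed by a 0-edge sum after adding an isolated vertex to one building block on each side. By Lemma~\ref{lem:sum}, $G$ has no small cut. Moreover, $G$ is planar, and we fix a plane embedding. As $G$ is not itself a building block, it has a heavy vertex, and $\tw(G)\geq\bw(G)-1\geq 8$. By Lemma~\ref{lem:width}, there is a cube in $G$. Below, ``heavy'' always means heavy in $G$.

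\begin{claim}\label{clm:corner}
No cube in $G$ has a heavy corner.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:corner}]
Suppose that the corner $u$ of a cube $H$ is heavy. Obtain $H'$ from $H$ by deleting $u$ and the interiors of the three branches at $u$. These branches form a $(u,H')$-fan, so Lemma~\ref{lem:fan} gives a $(u,H')$-fan $P_1,P_2,P_3,P_4$ with respective ends $a,b,c,w$.

Apart from its ends, this fan lies in a single face of $H'$. Now $H'$ is a subdivision of $K_4$ on $x,y,z,o$, and its only face incident with all of $a,b,c$ is bounded by the subdivided hexagon $axbycz$. So $w$ lies on this hexagon. The automorphisms of $Q$ that fix $u$ are transitive on the edges of the hexagon, so we may assume that $w$ lies on $H[a,x]$, possibly at one of its ends.

Choose an $x$--$c$ path in $H[x,w]\cup P_4\cup P_3$ and a $z$--$b$ path in $H[z,a]\cup P_1\cup P_2$. Add the seven branches
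\[
xb,\quad xo,\quad yb,\quad yc,\quad yo,\quad zc,\quad zo.
\]
These nine paths are pairwise edge-disjoint, join each of $x,y,z$ to each of $b,c,o$, and have none of these six vertices as an inner vertex. They form a strong immersion of $K_{3,3}$, a contradiction.
\end{proof}

\begin{claim}\label{clm:vertex}
No cube in $G$ contains a heavy vertex.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:vertex}]
Suppose that a cube $H$ contains a heavy vertex $v$. By Claim~\ref{clm:corner}, $v$ is an inner vertex of a branch $H[s,t]$. Obtain $H'$ by deleting the interior of this branch. The paths $H[v,s]$ and $H[v,t]$ form a $(v,H')$-fan, so Lemma~\ref{lem:fan} gives a $(v,H')$-fan with ends $s,t,w$. If $w$ were a corner of $H$, then $H'$ and this fan would together contain four edges at $w$, contrary to Claim~\ref{clm:corner}. So $w$ is an inner vertex of another branch.

The union of the fan is connected, and $s,t,w$ have degree 1 in it. It therefore contains a tree $T$ whose leaves are exactly $s,t,w$. Let $p$ be the vertex of degree 3 in $T$. Either $p=v$, or $p$ is an inner vertex of at least two paths of the fan. In both cases $p$ is heavy. Lemma~\ref{lem:move}, applied to the cube $H'\cup T[s,t]$ and the path $T[p,w]$, gives a cube with corner $p$. This contradicts Claim~\ref{clm:corner}.
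\end{proof}

Finally, take a cube $H$ and a heavy vertex $v$. By Claim~\ref{clm:vertex}, $v\notin V(H)$. Starting from the empty fan and applying Lemma~\ref{lem:fan} twice, we obtain a $(v,H)$-fan $P_1,P_2$ with ends $p,q$. Since no vertex of $H$ is heavy, $p$ and $q$ are distinct and are not corners. Follow $P_1$ from $p$ until it first meets $P_2$, say at $v'$. Either $v'=v$, or $v'$ is an inner vertex of both paths, so $v'$ is heavy. By Lemma~\ref{lem:move}, some cube contains the path $P_1[p,v']\cup P_2[v',q]$, and hence contains $v'$. This contradicts Claim~\ref{clm:vertex} and proves the theorem.
\end{proof}

\begin{remark}
The proof shows that the building blocks can be taken to be planar graphs that are sub-cubic or contain no cube. Gu and Tamaki~\cite{GT} proved that, for $k\geq 3$ and $h\geq 1$, a planar graph of branch-width greater than $k+2h-2$ has as a minor the Cartesian product of a $k$-vertex cycle and an $h$-vertex path. This result is used in~\cite{GKT} with $k=h=4$. A reader who takes it for granted may apply it with $k=4$ and $h=2$, skip Lemma~\ref{lem:width}, and obtain Theorem~\ref{thm:main} with the bound 6.
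\end{remark}

\end{document}
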